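\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{{\sc Remark}}
\newcommand{\R}{\mathbb R}
\newcommand{\CE}{\mathcal E}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{The best constants in the Korn interpolation and second inequalities for shells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Korn's interpolation inequality for a shell of thickness $h$ bounds $\|\nabla u\|^2$ by $Ah^{-1}\|u\cdot n\|\,\|e(u)\|$ plus lower order terms, with no boundary conditions on $u$. The power of $h$ is known to be optimal. We find the best constant $A$. In $L^2$ it is $4\sqrt3$ for every closed $C^2$ mid-surface, and $8\sqrt3$ for every $C^2$ mid-surface with a $C^2$ edge. For smooth shells in $\R^3$ the first value is always attained, and we give a necessary and sufficient geometric condition for the second to be attained. The condition holds for all elliptic shells and fails for all plates. In $L^p$, in any dimension, and for $C^{1,1}$ mid-surfaces with Lipschitz boundary, the best constant is $4(p+1)^{1/p}$ times the Gagliardo--Nirenberg constant of the mid-surface. We also prove that $h$ times the best constant in Korn's second inequality converges as $h\to0$, and we identify the limit.
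\end{abstract}

\section{Introduction}
\label{sec:1}
Let $S$ be a compact surface with unit normal $n$, and let $\Omega_h=\{x+tn(x):x\in S,\ |t|<h/2\}$ be the shell of thickness $h$ around it. Korn's inequalities control the gradient of a displacement $u$ through the strain $e(u)=\frac12(\nabla u+\nabla u^T)$. The growth of their constants as $h\to0$ measures the flexibility of the shell, as does that of the constant in the nonlinear estimate of Friesecke, James and M\"uller \cite{FJM}. Grabovsky and Harutyunyan \cite{GH} introduced, for cylindrical shells, an inequality that lies between Korn's first and second inequalities. Harutyunyan \cite{H1} proved it for general shells in the following form. \textit{If $S\subset\R^3$ is of class $C^3$ and is covered by finitely many suitable patches of principal coordinates, then there are constants $A,C,h_0$ such that
\begin{equation}
\label{1.1}
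\|\nabla u\|^2\le \frac Ah\,\|u\cdot n\|\,\|e(u)\|+C\left(\|u\|^2+\|e(u)\|^2\right)
\end{equation}
for all $h<h_0$ and $u\in H^1(\Omega_h,\R^3)$, the norms being those of $L^2(\Omega_h)$. The exponent of $h$ is optimal, and the least constant $K(h)$ in Korn's second inequality
\begin{equation}
\label{1.2}
\|\nabla u\|^2\le K(h)\left(\|u\|^2+\|e(u)\|^2\right)
\end{equation}
is of order $1/h$.}

He extended this result to variable thickness in \cite{H2} and to $L^p$ in \cite{H3}, still for $C^3$ surfaces with principal coordinates. Yao \cite{Yao} dispensed with these coordinates for $p=2$ when $u\cdot n$ vanishes on the lateral boundary. In \cite{H4} Harutyunyan obtained a nonlinear version for rougher surfaces, with the whole of $u$ in place of $u\cdot n$. We show in Remark~\ref{rem:nonlinear} that the nonlinear version is false with $u\cdot n$. All these results are sharp in the exponent of $h$ and leave the constant undetermined. The exact asymptotics of a Korn constant was found by Paroni and Tomassetti \cite{PT} for Korn's first inequality in thin rods. We know of no such result for (\ref{1.1}) or (\ref{1.2}).

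In this work we determine the infimum of the constants $A$ in (\ref{1.1}), decide for every smooth shell in $\R^3$ whether the infimum is attained in $L^2$, and find the limit of $hK(h)$. The method is different from that of \cite{H1,H2,H3}, which rests on harmonic functions in thin cross sections. We average over the thickness and prove sharp inequalities on $S$. The precise statements follow.

\section{Main Results}
\label{sec:2}
Throughout, $d\ge2$ and $S\subset\R^{d+1}$ is compact, connected, and is the closure of a Lipschitz subdomain of an embedded oriented $C^{1,1}$ hypersurface. Its boundary $\partial S$ may be empty. We write $B=\nabla n$ for the shape operator, $D$ for the covariant derivative on $S$, and $\Def v$ for the symmetric part of $Dv$ when $v$ is a tangent field. A tangent field $\xi\in H^1(S)$ with $\Def\xi=0$ is a \emph{Killing field}. Matrices carry the Frobenius norm, and $a\odot b=\frac12(a\otimes b+b\otimes a)$. Constants denoted by $C$ never depend on $h$ or $u$.

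Fix $1<p<\infty$ and let $\|\cdot\|$ be the $L^p$ norm. Call $A\ge0$ \emph{admissible} if there are $C,h_0>0$ such that (\ref{1.1}) holds for all $h<h_0$ and all $u\in W^{1,p}(\Omega_h,\R^{d+1})$. Let $A_p(S)$ be the infimum of the admissible constants. Similarly, let $G_p(S)$ be the infimum of those $G\ge0$ for which, with some $C$,
\begin{equation}
\label{2.1}
\|Dw\|^2\le G\|w\|\,\|D^2w\|+C\|w\|^2\qquad\text{for all scalar } w\in W^{2,p}(S).
\end{equation}
It is finite by the Gagliardo--Nirenberg inequality $\|w\|_{W^{1,p}}^2\le C\|w\|_{L^p}\|w\|_{W^{2,p}}$ for Lipschitz domains \cite[Chapter 5]{AF}. Concentrating a bump function shows that it is positive.

\begin{theorem}[Korn's interpolation inequality]
\label{th:2.1}
For all $d\ge2$ and $1<p<\infty$,
\begin{equation}
\label{2.2}
A_p(S)=4(p+1)^{1/p}\,G_p(S).
\end{equation}
If $S$ and $\partial S$ are of class $C^2$, then
\begin{equation}
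\label{2.3}
A_2(S)=4\sqrt3\quad\text{if }\partial S=\emptyset,\qquad\qquad A_2(S)=8\sqrt3\quad\text{if }\partial S\ne\emptyset.
\end{equation}
\end{theorem}

In particular (\ref{1.1}) holds for $C^{1,1}$ surfaces and needs no principal coordinates. The inequalities of \cite{H2,H3} for variable thickness follow as well, see Remark~\ref{rem:thickness}.

The values (\ref{2.3}) do not depend on the shape of $S$, but their attainment does. For $d=2$ let $\tau$ be the unit tangent and $\nu$ the \emph{inner} unit conormal of $\partial S$. Let $\kappa_n=B\tau\cdot\tau$ and $\kappa_g=D_\tau\tau\cdot\nu$ be the normal and geodesic curvatures of $\partial S$, so that $\kappa_g>0$ for a flat disc. We write $\|\cdot\|_\partial$ for the norm of $L^2(\partial S)$.

\begin{theorem}[Attainment of the best constant]
\label{th:2.2}
Let $p=2$ and $S\subset\R^3$.
\begin{itemize}
\item[(i)] If $S$ is of class $C^3$ and $\partial S=\emptyset$, then $4\sqrt3$ is admissible.
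\item[(ii)] If $S$ and $\partial S\neq\emptyset$ are of class $C^\infty$, then $8\sqrt3$ is admissible if and only if there is $M>0$ such that
\begin{equation}
\label{2.4}
\int_{\partial S}\left(\kappa_ga^2+a\,B\xi\cdot\nu\right)\le M\left(\|a\|_\partial\,\|\kappa_na\|_\partial+\|\xi\|_{L^2(S)}^2\right)
\end{equation}
for all $a\in L^2(\partial S)$ and all Killing fields $\xi$ of $S$.
\end{itemize}
\end{theorem}

Taking $\xi=0$ and concentrating $a$, we see that (\ref{2.4}) implies $\kappa_g\le M|\kappa_n|$ on $\partial S$. The converse holds if $S$ has no nonzero Killing field. If $\kappa_g<0$ wherever $\kappa_n=0$, then $\kappa_g\le M|\kappa_n|-1/M$ for large $M$, and (\ref{2.4}) follows, with another constant, from the trace and Korn inequalities on $S$. Thus $8\sqrt3$ is admissible for every smooth shell of positive Gaussian curvature and for the circular tube. It is not admissible for any smooth plate.

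For Korn's second inequality we allow corners. We say that $S$ is \emph{$C^2$ with corners} if it lies on a $C^2$ hypersurface and the following holds for each $x\in S$: some $C^{1,1}$ chart, whose differential at $x$ is the identity, sends $x$ to $0$ and maps a neighborhood of $x$ in $S$ onto a neighborhood of $0$ in a closed Lipschitz cone $H_x\subset T_xS$. Thus $H_x=T_xS$ at interior points, and $H_x$ is a half-space where $\partial S$ is $C^2$. For a Lipschitz cone $H\subset\R^d$ and a symmetric matrix $b$, put
\begin{equation}
\label{2.5}
\Lambda(H,b)=\inf\left\{\frac{\int_H\left(w^2+|\nabla^2w|^2+|e(v)+wb|^2\right)}{\int_H|\nabla w|^2}\ :\ 0\neq w\in W^{2,2}(H),\ v\in W^{1,2}(H,\R^d)\right\}.
\end{equation}
For a continuous symmetric tensor field $b$ on $S$, put $\lambda(b)=\inf_{x\in S}\Lambda(H_x,b(x))$.

\begin{theorem}[Korn's second inequality]
\label{th:2.3}
Let $p=2$ and let $S$ be $C^2$ with corners. Then $\lambda(B)>0$ and
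\begin{equation}
\label{2.6}
\lim_{h\to0}hK(h)=\frac{4\sqrt3}{\lambda(B)}.
\end{equation}
For a closed surface in $\R^3$ the limit equals
\[
\frac{2\sqrt3}{\sqrt{1+\kappa_*^2}},\qquad \kappa_*=\min\{|B(x)\tau\cdot\tau|:\ x\in S,\ \tau\in T_xS,\ |\tau|=1\}.
\]
For a surface in $\R^3$ with nonempty $C^2$ boundary the limit lies in $[2\sqrt3,4\sqrt3]$. It equals $4\sqrt3$ if $\kappa_n$ vanishes somewhere on $\partial S$.
\end{theorem}

For example, the limit is $\sqrt6$ for the unit sphere, $2\sqrt3$ for any torus, and $4\sqrt3$ for any smooth plate. We do not evaluate $G_p(S)$ for $p\ne2$ or in the presence of corners, and we have no closed formula for $\Lambda$ on a half-plane with general $b$.

\section{The key lemmas}
\label{sec:3}
This section concerns only fields on $S$. In a chart,
\[
(\Def v)_{ij}=\tfrac12(\partial_iv_j+\partial_jv_i)-\Gamma_{ij}^lv_l,
\]
where the $v_i$ are the covariant components and the Christoffel symbols are bounded. Hence the classical second Korn inequality in Lipschitz domains gives
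\begin{equation}
\label{3.1}
\|v\|_{W^{1,p}(S)}\le C(\|\Def v\|+\|v\|).
\end{equation}
In an identity between functions, $O(r)$ denotes a function of norm at most $Cr$. The first lemma replaces a field that is close to a gradient by a gradient, at almost no cost in $\Def$.

\begin{lemma}
\label{lem:3.1}
There are $C,r_0>0$ with the following property. Let $\omega\in W^{1,p}(S)$, let $\theta\in W^{1,p}(S)$ be a tangent field, and let $\gamma=\theta+D\omega$. For each $r\in(0,r_0)$ there is $w\in W^{2,p}(S)$ with
\begin{gather*}
\|w-\omega\|\le Cr\|D\omega\|,\qquad \|Dw+\theta\|\le C\left(\|\gamma\|+r\|\theta\|_{W^{1,p}}\right),\\
\|D^2w\|\le(1+Cr)\|\Def\theta\|+C\left(r^{-1}\|\gamma\|+\|\theta\|\right).
\end{gather*}
\end{lemma}

\begin{proof}
Take a finite $C^{1,1}$ partition of unity $\chi_i$ subordinate to small charts. As $\partial S$ is Lipschitz, each chart has a kernel $0\le\eta_i\in C_c^\infty(\R^d)$ of integral one such that $x+ry\in S$ for $x\in S\cap\operatorname{supp}\chi_i$, $y\in\operatorname{supp}\eta_i$ and $0<r<r_0$. Put $T_i\phi(x)=\int\phi(x+ry)\eta_i(y)dy$, acting on tensors through their covariant components. On $\operatorname{supp}\chi_i$ we have $\|T_i\phi-\phi\|\le Cr\|\partial\phi\|$ and $\|\partial T_i\phi\|\le C\|\phi\|/r$.

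Set $w=\sum\chi_iT_i\omega$. The first estimate is immediate. Since $\sum D\chi_i=0$,
\[
Dw+\theta=\sum(T_i\omega-\omega)D\chi_i+\sum\chi_i(T_i\gamma+\theta-T_i\theta),
\]
which gives the second. Differentiating $\partial T_i\omega=T_i\gamma-T_i\theta$ and taking the symmetric part, we get
\[
D^2w=-\sum\chi_iT_i(\Def\theta)+O\left(r^{-1}\|\gamma\|+\|\theta\|\right).
\]
The metric is Lipschitz, so $|T_i\Def\theta|\le(1+Cr)T_i\phi$ with $\phi=|\Def\theta|$. Finally, Jensen's inequality and the Lipschitz continuity of $\chi_i$ and of the area element give
\[
\int_S\Big(\sum\chi_iT_i\phi\Big)^p\le\sum\int_S\chi_iT_i(\phi^p)\le\sum\int_S(\chi_i+Cr)\phi^p\le(1+Cr)\int_S\phi^p.\qedhere
\]
\end{proof}

In the rest of this section $p=2$. We use the identity behind the Hardy--Littlewood inequality $\|w'\|^2\le2\|w\|\|w''\|$ on the half-line \cite[Theorem 259]{HLP}, in a form where $\alpha$ need not equal $w_x$. For $k>0$, $\zeta=kw+\alpha$ and $z=\zeta+\alpha_x/k$, expansion of the squares gives
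\begin{equation}
\label{3.2}
k^2|w|^2-|\alpha|^2+k^{-2}|\alpha_x|^2=|z|^2-k^{-1}(|\zeta|^2)_x+2\operatorname{Re}\bar\zeta(w_x-\alpha).
\end{equation}
The Hardy--Littlewood extremal is the solution $f$ of $f''+f'+f=0$, $f(0)=1$, $f'(0)=-1$. It decays exponentially. Put $g=f+f'=-f''$. Multiplying the equation by $f'$ and by $f$ and integrating, we find
\begin{equation}
\label{3.3}
g(0)=0,\qquad g'=-f,\qquad\int_0^\infty f^2=\int_0^\infty g^2=\frac12,\qquad\int_0^\infty f'^2=1.
\end{equation}

\begin{lemma}
\label{lem:3.2}
Let $H\subset\R^d$ be a half-space, and let $b_L$ denote the restriction of the form $b$ to a hyperplane $L$. Then
\[
\Lambda(\R^d,b)=2\min_L\sqrt{1+|b_L|^2},\qquad 1\le\Lambda(H,b)\le\sqrt{1+|b_{\partial H}|^2}.
\]
If $d=2$, then also $\Lambda(H,b)\le2$.
\end{lemma}

\begin{proof}
The forms in (\ref{2.5}) are real, so complex test functions may be used. On $\R^d$ take the Fourier transform. For $\mu\ne0$ we have $\min_{\hat v}|i\mu\odot\hat v+\hat wb|=|\hat w||b_{\mu^\perp}|$. Hence $\Lambda(\R^d,b)=\inf_\mu(1+|b_{\mu^\perp}|^2+|\mu|^4)/|\mu|^2$, which is the first formula.

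Let $H=\{(x,y):x\ge0,\ y\in\R^{d-1}\}$. By (\ref{3.2}), $Q(\phi)=\|\phi\|^2-\|\phi'\|^2+\|\phi''\|^2\ge0$ on the half-line. After a Fourier transform in $y$, the bound $\Lambda\ge1$ follows from
\[
Q(\phi)+|\mu|^2\left(2\|\phi'\|^2-\|\phi\|^2\right)+|\mu|^4\|\phi\|^2\ge0.
\]
This is clear for $|\mu|\ge1$. For $|\mu|\le1$ use $Q(\phi)\ge|\mu|^2Q(\phi)\ge|\mu|^2(\|\phi\|^2-\|\phi'\|^2)$.

For the upper bound write $b=b_{\partial H}+e_1\odot c$ and let $k^4=1+|b_{\partial H}|^2$. Take $w=f(kx)a(\epsilon y)$ and $v=k^{-1}g(kx)a(\epsilon y)c$ with $0\ne a\in C_c^\infty$. By (\ref{3.3}) the quotient in (\ref{2.5}) tends to $k^2$ as $\epsilon\to0$.

Let $d=2$. If $\det b\le0$, translation of compactly supported test functions gives $\Lambda(H,b)\le\Lambda(\R^2,b)=2$. If $\det b>0$, the form $b$ is, up to sign, a product of two conjugate independent complex linear forms. Hence $b=\ell\odot c$ with $\ell,c\in\mathbb C^2$, $|\ell|=1$, $\operatorname{Re}\ell_1<0$ and $\operatorname{Re}\ell_2=0$. The pair $w=e^{\ell_1x+\ell_2y}$, $v=-wc$ satisfies $e(v)+wb=0$ and $|w|=|\nabla w|=|\nabla^2w|$. After multiplication by $a(\epsilon y)$ its quotient tends to $2$.
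\end{proof}

\begin{lemma}
\label{lem:3.3}
Let $S$ be $C^2$ with corners, let $b$ be continuous, and put
\[
\CE_\delta(w,v)=\|w\|^2+\delta^2\|D^2w\|^2+\|\Def v+wb\|^2
\]
for $w\in H^2(S)$ and tangent $v\in H^1(S)$. Then $\lambda(b)>0$ and
\begin{equation}
\label{3.4}
\lim_{\delta\to0}\ \sup_{w,v}\frac{\delta\|Dw\|^2}{\CE_\delta(w,v)+\|v\|^2}=\frac1{\lambda(b)}.
\end{equation}
The limit is approached by pairs with $\|v\|^2=o(\CE_\delta(w,v))$.
\end{lemma}

\begin{proof}
The suprema are bounded by (\ref{2.1}). Smooth pairs $(w,v)$ of bounded support are dense in (\ref{2.5}). Transplant $w(\cdot/\sqrt\delta)$ and $\sqrt\delta\,v(\cdot/\sqrt\delta)$ to $S$ by the chart at $x$. The quotient in (\ref{3.4}) then tends to the reciprocal of the one in (\ref{2.5}), and $\|v\|^2=o(\CE_\delta)$. Thus the lower limit is at least $1/\lambda(b)$, and $\lambda(b)>0$.

Conversely, take a sequence $\delta\to0$ and pairs with $\CE_\delta(w,v)+\|v\|^2\le1$. By (\ref{3.1}), along a subsequence $w\rightharpoonup w_0$ in $L^2$ and $v\rightharpoonup v_0$ in $H^1$. Choose $w_0^\delta\in H^2$ converging to $w_0$ in $L^2$ so slowly that $\sqrt\delta\|w_0^\delta\|_{H^2}\to0$. By weak convergence,
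\[
\CE_\delta(w-w_0^\delta,v-v_0)=\CE_\delta(w,v)-\|w_0\|^2-\|\Def v_0+w_0b\|^2+o(1),
\]
while $\delta\|Dw\|^2$ changes by $o(1)$. By Rellich's theorem we may therefore assume that $\|v\|\to0$ and $\CE_\delta(w,v)\le1+o(1)$.

Fix $\epsilon>0$. Cover $S$ by finitely many charts, centered at points $x_i$, in which the metric and $b$ are within $\epsilon$ of their values at $x_i$. Take subordinate cutoffs with $\sum\chi_i^2=1$. All terms containing Christoffel symbols or derivatives of $\chi_i$ are $o(1)$, because $\delta\|w\|_{H^1}+\|v\|\to0$. So (\ref{2.5}), rescaled by $\sqrt\delta$, gives
\[
\lambda(b)\,\delta\|D(\chi_iw)\|^2\le(1+C\epsilon)\CE_\delta(\chi_iw,\chi_iv)+o(1)
\]
with $C$ independent of $\epsilon$. Summation over $i$ yields $\lambda(b)\delta\|Dw\|^2\le1+C\epsilon+o(1)$.
\end{proof}

The last lemma is the main estimate for Theorem~\ref{th:2.2}. Its scheme, a half-line ground state with a first correction due to the curvature of the boundary, is familiar from the semiclassical theory of the magnetic Neumann Laplacian \cite{FH}.

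\begin{lemma}
\label{lem:3.4}
Let $d=2$, $k\ge1$ and $k^{-2}\le s\le2$. Let the function $\omega$ and the tangent fields $q,v$ lie in $H^1(S)$ and satisfy
\begin{equation}
\label{3.5}
k\|\omega\|+\|q\|+k^{-1}\|Dq\|\le C_0,\qquad\|D\omega-q\|+\|\Def v+\omega B\|+\|v\|_{H^1}^2\le C_0s.
\end{equation}
Put $T(\omega,q)=k^2\|\omega\|^2+k^{-2}\|\Def q\|^2$. Then the following hold with $C=C(S,C_0)$.
\begin{itemize}
\item[(i)] If $S$ is $C^3$, and $\partial S=\emptyset$ or $q=0$ on $\partial S$, then $\|q\|^2\le\frac12T(\omega,q)+Cs$.
\item[(ii)] If $S$ and $\partial S$ are smooth and (\ref{2.4}) holds, then $\|q\|^2+2\int_{\partial S}\omega\,Bv\cdot\nu\le T(\omega,q)+Cs$.
\end{itemize}
\end{lemma}

\begin{proof}
The proof has six steps.

\noindent\textbf{Step 1. Proof of (i).} We have
\[
\|q\|^2=-(\Div q,\omega)+O(s)\le\tfrac12\left(k^2\|\omega\|^2+k^{-2}\|\Div q\|^2\right)+Cs.
\]
The Bochner--Yano identity $\int(\Div q)^2=\int\left(\operatorname{tr}(Dq\,Dq)+\det B\,|q|^2\right)$ gives $\|\Div q\|^2\le\|\Def q\|^2+C$, and (i) follows. The field $v$ was not used.

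\noindent\textbf{Step 2. Reduction to a collar.} Let $x$ be the geodesic distance to $\partial S$ and $y$ the arclength on $\partial S$. In a collar $0\le x\le x_0$ the metric is $dx^2+J^2dy^2$, where $J(0,y)=1$ and $|J_x+\kappa_g|\le Cx$. Fix $x_0$ so small that $|J-1|\le1/100$ there. Extend $J$ to $\Pi=(0,\infty)\times\partial S$, keeping these bounds and keeping $J_x$ bounded. Take smooth functions with $\chi_0^2+\chi_1^2=1$, where $\chi_1=\chi_1(x)$ equals $1$ for $x\le x_0/2$ and is supported in $x<x_0$.

Put $\omega_i=\chi_i\omega$ and $q_i=\chi_iq+\omega D\chi_i$. Then
\[
D\omega_i-q_i=\chi_i(D\omega-q),\qquad\Def q_i=\chi_i\Def q+D\chi_i\odot(q+D\omega)+\omega D^2\chi_i.
\]
Since $\sum\chi_iD\chi_i=0$, we get $\sum\|q_i\|^2=\|q\|^2+O(k^{-2})$ and $\sum T(\omega_i,q_i)=T(\omega,q)+O(k^{-2})$. By Step 1, $T(\omega_0,q_0)-\|q_0\|^2\ge\frac12k^2\|\omega_0\|^2-Cs$.

Write $w=\omega_1$, $\alpha=q_1\cdot\partial_x$ and $\beta=q_1\cdot\partial_y$, extended by zero to $\Pi$. Norms and integrals of functions on $\Pi$ refer to $dx\,dy$. We have $w_x=\alpha+O(s)$ and $w_y=\beta+O(s)$. The components of $\Def q_1$ are $\alpha_x$ (exactly), $\frac12(\alpha_y+\beta_x)+O(1)$ and $\beta_y+O(1)$. With $z$ and $\zeta$ as in (\ref{3.2}), set
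\[
X=\|z\|^2+k^{-1}\|\zeta\|_\partial^2,\qquad Y=k^{-2}\left(\|\beta_y\|^2+\tfrac12\|\alpha_y+\beta_x\|^2\right).
\]
Integrating (\ref{3.2}) against $J$ and collecting terms, we obtain
\begin{equation}
\label{3.6}
T(\omega,q)-\|q\|^2\ge\frac12k^2\|\omega_0\|^2+\frac9{10}(X+Y)-\frac{11}{10}\|\beta\|^2+\frac1k\int_\Pi J_x\zeta^2-Cs.
\end{equation}

\noindent\textbf{Step 3. The tangential derivative.} \textit{We have}
\begin{equation}
\label{3.7}
\tfrac32\|\beta\|^2\le X+Y+Cs.
\end{equation}
Expand in Fourier series on each component of $\partial S$. It suffices to prove (\ref{3.7}) for a single mode $e^{ik\mu y}$, with norms in $L^2(0,\infty)$ and with $s$ replaced by
\[
\epsilon=\left(\|w_x-\alpha\|+\|ik\mu w-\beta\|\right)\left(k\|w\|+\|\alpha\|+\|\beta\|+k^{-1}\|\alpha_x\|\right).
\]
Indeed, the sum of $\epsilon$ over all modes is $O(s)$ by the Cauchy--Schwarz inequality. For such a mode $Y=\mu^2\|\beta\|^2+2\|\eta\|^2$ with $\eta=\frac12(i\mu\alpha+\beta_x/k)$. So we may assume $\mu^2\le3/2$.

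Let $\chi=1-e^{-2kx}$ and $\phi=i\mu\chi\alpha$. As $\phi(0)=0$, two integrations by parts give
\[
k^{-1}(\beta_x,\phi)=-(i\mu w,\phi_x)+O(\epsilon)=(i\mu\alpha,\phi)+O(\epsilon).
\]
Therefore
\[
\|\eta\|^2\ge2\operatorname{Re}(\eta,\phi)-\|\phi\|^2\ge\mu^2\int_0^\infty(1-e^{-4kx})|\alpha|^2dx-C\epsilon.
\]
Put $Z=\|\alpha\|^2-k^{-2}\|\alpha_x\|^2$. From $\sup|\alpha|^2\le k\|\alpha\|^2+k^{-1}\|\alpha_x\|^2$ we conclude that $2\|\eta\|^2\ge\frac32\mu^2\max(Z,0)-C\epsilon$. By (\ref{3.2}), $k^2\|w\|^2=X+Z+O(\epsilon)$. Since $\|\beta\|^2=\mu^2k^2\|w\|^2+O(\epsilon)$, it follows that
\[
\left(\tfrac32-\mu^2\right)\|\beta\|^2=\left(\tfrac32-\mu^2\right)\mu^2(X+Z)+O(\epsilon)\le\tfrac9{16}X+2\|\eta\|^2+C\epsilon.
\]
This proves (\ref{3.7}). Now put
\[
N^2=X+Y+k^2\|\omega_0\|^2+s,\qquad\varrho=N\sqrt s.
\]
Then $1/k\le\sqrt s\le N$, so $s$, $N/k$ and $k^{-2}$ are all at most $\varrho$. By (\ref{3.6}) and (\ref{3.7}),
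\begin{equation}
\label{3.8}
\|w_y\|\le CN,\qquad T(\omega,q)-\|q\|^2\ge\frac16N^2+\frac1k\int_\Pi J_x\zeta^2-Cs.
\end{equation}

\noindent\textbf{Step 4. The boundary layer.} \textit{The amplitude $a(y)=2k\int_0^\infty w(x,y)f(kx)dx$ satisfies}
\begin{equation}
\label{3.9}
\frac1k\int_\Pi J_x\zeta^2=-\frac12\int_{\partial S}\kappa_ga^2+O(\varrho).
\end{equation}
For almost every $y$ the pair $(kw,\alpha)$ solves
\[
k^{-1}(kw)_x=\alpha+(w_x-\alpha),\qquad k^{-1}\alpha_x=-kw-\alpha+z,
\]
with initial value $ka_0(1,-1)+(0,\zeta(0,y))$, where $a_0=\omega|_{\partial S}$. We regard $w_x-\alpha$ and $z$ as sources. Solutions of the homogeneous system decay like $e^{-kx/2}$. Variation of constants and Young's convolution inequality give
\[
\|kw-ka_0f(kx)\|+\|\alpha-ka_0f'(kx)\|\le C\left(\|z\|+\|w_x-\alpha\|+k^{-1/2}\|\zeta\|_\partial\right)\le CN.
\]
Since $2k\int_0^\infty f(kx)^2dx=1$, the Cauchy--Schwarz inequality yields
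\begin{equation}
\label{3.10}
\|a\|_\partial\le Ck^{-1/2},\qquad\|a-\omega\|_\partial\le Ck^{-1/2}N,\qquad\|a'\|_\partial\le Ck^{1/2}N.
\end{equation}
Hence $w_*=a(y)f(kx)$ and $g_*=a(y)g(kx)$ satisfy
\begin{equation}
\label{3.11}
k\|w-w_*\|+\|\zeta-kg_*\|+\|\partial_yg_*\|\le CN,\qquad\|w_*\|+\|g_*\|\le C/k.
\end{equation}
The left side of (\ref{3.9}) is thus $k\int J_xg_*^2+O(N/k)$. Replacing $J_x$ by $-\kappa_g$ costs at most $Ck\int xg_*^2\le Ck^{-2}$, and (\ref{3.3}) gives (\ref{3.9}).

\noindent\textbf{Step 5. The membrane strain.} \textit{We have}
\begin{equation}
\label{3.12}
\|\kappa_na\|_\partial\le Ck^{1/2}\varrho.
\end{equation}
Fix $\Phi\in C_c^\infty(0,x_0/2)$ with $\int\Phi''f=-\int\Phi g=1$. Let $b(y)$ be a real trigonometric polynomial with frequencies at most $k$ and $\|b\|_\partial=1$, and put $\phi=k^{-3/2}b(y)\Phi(kx)$. Then $\|\partial^2\phi\|\le C$ and $\|\partial\phi\|\le C/k$, and $w=\omega$ on the support of $\phi$. For $E=\Def v+\omega B$, (\ref{3.5}) gives
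\[
\int_\Pi\left(E_{22}\phi_{xx}-2E_{12}\phi_{xy}+E_{11}\phi_{yy}\right)=O(s).
\]
Insert $E_{ij}=\frac12(\partial_iv_j+\partial_jv_i)-\Gamma_{ij}^lv_l+wB_{ij}$. The first term contributes zero. The second contributes $O(\sqrt s/k)$ after one integration by parts. The terms $wB_{12}$ and $wB_{11}$ contribute $O(N/k)$ after one integration by parts in $y$, by (\ref{3.8}). On the support of $\phi$ we have $|B_{22}-\kappa_n|\le C/k$, so by (\ref{3.11}) the remaining term is
\[
\int_\Pi\kappa_nw_*\phi_{xx}+O(N/k)=k^{-1/2}\int_{\partial S}\kappa_nab+O(N/k).
\]
Thus the part of $\kappa_na$ with frequencies at most $k$ satisfies (\ref{3.12}). By (\ref{3.10}), the other part has norm at most $k^{-1}\|(\kappa_na)'\|_\partial\le Ck^{-1/2}N\le Ck^{1/2}\varrho$.

\noindent\textbf{Step 6. The Killing field and the proof of (ii).} \textit{There is a Killing field $\xi$ with}
\begin{equation}
\label{3.13}
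\|\xi\|^2\le Cs,\qquad\|v-\xi\|_\partial\le C\varrho.
\end{equation}
In the collar put $\nu=\partial_x$ and $\tau=J^{-1}\partial_y$, and write
\begin{equation}
\label{3.14}
B=\kappa\,\tau\otimes\tau+\nu\odot c,\qquad|\kappa-\kappa_n|\le Cx,
\end{equation}
with a smooth tangent field $c$. The field $v_*=k^{-1}\chi_1g_*c$ vanishes on $\partial S$. By (\ref{3.3}) and (\ref{3.11}), $\Def v_*=-\chi_1w_*\,\nu\odot c+O(N/k)$. Therefore
\[
\Def(v-v_*)=E-(\omega-\chi_1w_*)B-\chi_1w_*\kappa\,\tau\otimes\tau+O(N/k).
\]
Here $\omega-\chi_1w_*=\chi_0\omega_0+\chi_1(w-w_*)=O(N/k)$, and $\|\chi_1w_*\kappa\|\le Ck^{-1/2}\|\kappa_na\|_\partial+Ck^{-2}$. By (\ref{3.12}), $\|\Def(v-v_*)\|\le C\varrho$. Let $\xi$ be the $L^2$ projection of $v-v_*$ onto the Killing fields. Then $\|\xi\|\le\|v\|+\|v_*\|\le C\sqrt s$. By (\ref{3.1}) and Rellich's theorem, $\|v-v_*-\xi\|_{H^1}\le C\|\Def(v-v_*)\|$. Taking traces proves (\ref{3.13}).

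By (\ref{3.10}), (\ref{3.13}) and $\|v\|_\partial\le C\sqrt s$, we have $\int_{\partial S}\omega Bv\cdot\nu=\int_{\partial S}aB\xi\cdot\nu+O(\varrho)$. With (\ref{3.8}) and (\ref{3.9}) this gives
\[
T(\omega,q)-\|q\|^2-2\int_{\partial S}\omega Bv\cdot\nu\ge\frac16N^2-\frac12\int_{\partial S}\left(\kappa_ga^2+4aB\xi\cdot\nu\right)-C\varrho.
\]
Apply (\ref{2.4}) to $a$ and $4\xi$. By (\ref{3.10}), (\ref{3.12}) and (\ref{3.13}), the last integral is at most $C\varrho$. So the right side is at least $\frac16N^2-CN\sqrt s\ge-Cs$.
\end{proof}

\section{Proof of the main results}
\label{sec:4}
Let $I=(-h/2,h/2)$. For small $h$ the map $(x,t)\mapsto x+tn(x)$ is bi-Lipschitz from $S\times I$ onto $\Omega_h$, with Jacobian $1+O(h)$. From now on norms are taken with respect to $h^{-1}dS\,dt$, so that they agree with norms on $S$ for functions independent of $t$. This does not affect (\ref{2.6}). Nor does it affect admissibility, since a factor $1+O(h)$ in the first term of (\ref{1.1}) is absorbed by the second.

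Write $u=V+Wn$ with $V$ tangent, and $e=e(u)$. Let $e_T$ be the tangential block of $e$, and $e_N$ the tangential part of $en$. With $Bn=0$, the chain rule gives, in the splitting $T_xS\oplus\R n$,
\begin{equation}
\label{4.1}
F:=\nabla u\,(1+tB)=\begin{bmatrix}DV+WB&\partial_tV\\(DW-BV)^T&\partial_tW\end{bmatrix},\qquad|F-\nabla u|\le Ch|\nabla u|.
\end{equation}
Let $\av{\cdot}$ be the mean over $t\in I$, and put
\[
\delta=\av{|t|^p}^{1/p}=\frac h{2(p+1)^{1/p}},\qquad\psi(t)=\frac{|t|^{p-2}t}{\delta^p},\qquad\rho(t)=\int_t^{h/2}\psi.
\]
Then $0\le\rho\le C$, $\rho(\pm h/2)=0$ and $\av\rho=1$. For any $\phi$, integration by parts and H\"older's inequality give $\av{\psi\phi}=\av{\rho\,\partial_t\phi}$ and $\delta\|\av{\psi\phi}\|\le\|\phi\|$. For $p=2$ we have $\delta=h/(2\sqrt3)$, and Bessel's inequality gives
\begin{equation}
\label{4.2}
\|\av\phi\|^2+\delta^2\|\av{\psi\phi}\|^2\le\|\phi\|^2.
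\end{equation}
As in Reissner--Mindlin plate theory, we attach to $u$ a mean rotation, deflection and shear:
\[
\theta=\av{\psi V},\qquad\omega=\av{\rho W},\qquad\gamma=\theta+D\omega.
\]

\begin{lemma}
\label{lem:4.1}
Let $R=\|u\|+\|e\|+h\|\nabla u\|$. Then
\begin{gather}
\label{4.3}
\|W-\omega\|\le Ch\|en\|,\qquad\|DV\|+\|DW+\theta\|+\|\gamma\|+\left|\|\nabla u\|-\sqrt2\|\theta\|\right|\le CR,\\
\label{4.4}
\Def\theta=\av{\psi e_T}+O(\|\nabla u\|),\qquad\Def\av V+\omega B=\av{e_T}+O(h\|\nabla u\|).
\end{gather}
\end{lemma}

\begin{proof}
The first bound holds because $\partial_tW=n\cdot en$. By (\ref{4.1}),
\[
\Def V+WB=e_T+O(h\|\nabla u\|),\qquad\partial_tV+DW=O(R).
\]
Averaging the first relation with the weights $\psi$ and $1$, and using $\av{\psi W}=\av{\rho\,\partial_tW}$, gives (\ref{4.4}). Applying (\ref{3.1}) for each $t$ gives $\|DV\|\le CR$.

Next we localize at scale $h$, as in \cite{KV,FJM,LM}. Cover $S$, with bounded overlap, by sets $Q_i$ that are uniformly bi-Lipschitz to a cube of side $h$. The parts $P_i$ of $\Omega_h$ above them are uniformly bi-Lipschitz to cubes, hence are John domains with a common constant. On a bounded John domain, Korn's first inequality $\inf_{A^T=-A}\|\nabla u-A\|_{L^p}\le C\|e(u)\|_{L^p}$ holds with $C$ depending only on $p$, the dimension and the John constant \cite{DRS}. Let $A_i$ be an optimal matrix on $P_i$. There $\partial_tV$ differs by at most $|\nabla u-A_i|$ from the tangential part of $A_in$, which does not depend on $t$. As $\theta=\av{\rho\,\partial_tV}$, summation over $i$ gives $\|\partial_tV-\theta\|\le C\|e\|$.

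It follows that $DW+\theta=O(R)$ and $\gamma=\av{\rho(DW+\theta)}=O(R)$. By (\ref{4.1}), $\nabla u=\theta\otimes n-n\otimes\theta+O(R)$, which completes (\ref{4.3}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2.1}]
The ratio $h/\delta$ is a constant, and (\ref{2.2}) reads $A_p(S)=2G_p(S)h/\delta$.

\noindent\textbf{The upper bound.} Suppose that $A>0$ is not admissible. Then there are $h_j\to0$ and $u_j$ such that, dropping the index,
\[
1=\|\nabla u\|^2>\frac Ah\|W\|\|e\|+j\left(\|u\|^2+\|e\|^2\right).
\]
Thus $R\to0$. By Lemma~\ref{lem:4.1}, $\|\gamma\|$ and $\|\omega\|$ tend to $0$, while $\|\theta\|$ and $\|D\omega\|$ tend to $1/\sqrt2$. Moreover,
\[
\|\omega\|\|\Def\theta\|\le\left(\|W\|+Ch\|e\|\right)\left(\delta^{-1}\|e\|+C\right)\le\frac h{A\delta}+o(1).
\]
Apply Lemma~\ref{lem:3.1} with $r=(\|\gamma\|^{1/2}+1/j)\|\omega\|$. Then $\|\omega\|\|\gamma\|/r\to0$, and $r\|\theta\|_{W^{1,p}}\to0$ by (\ref{3.1}). We obtain functions $w$ with
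\[
\|w\|=(1+o(1))\|\omega\|\to0,\qquad\|Dw\|^2\to\frac12,\qquad\|w\|\|D^2w\|\le\frac h{A\delta}+o(1).
\]
Now (\ref{2.1}) gives $A\le2G_p(S)h/\delta$. Hence every larger constant is admissible.

\noindent\textbf{The Ansatz.} Let $0<G<G_p(S)$. There are $w=w_j$ with $1=\|Dw\|^2>G\|w\|\|D^2w\|+j\|w\|^2$. Take $h=\|w\|^{3/2}\to0$ and the Kirchhoff--Love displacement $u=wn-tDw$, which is also the form of the Ansatz in \cite{H1}. By (\ref{4.1}), $\|\nabla u\|^2\to2$, $\|u\|\to0$ and
\[
\|e\|\le\delta\|D^2w\|+C(\|w\|+h)\le(1+o(1))\frac\delta{G\|w\|}\to0.
\]
So every admissible $A$ satisfies $2\le A\delta/(Gh)$. This proves (\ref{2.2}).

\noindent\textbf{The case $p=2$.} Let $S$ and $\partial S$ be $C^2$. We claim that $G_2(S)=2/\lambda(0)$. If (\ref{2.1}) holds with $G$, then $\epsilon\|Dw\|^2\le(G/2+C\epsilon)(\|w\|^2+\epsilon^2\|D^2w\|^2)$ for all $\epsilon>0$. Lemma~\ref{lem:3.3} then gives $1/\lambda(0)\le G/2$. Conversely, let $0<\lambda'<\lambda(0)$. By that lemma there is $\epsilon_0>0$ such that
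\[
\lambda'\|Dw\|^2\le\epsilon^{-1}\|w\|^2+\epsilon\|D^2w\|^2\qquad\text{for all }\epsilon\le\epsilon_0.
\]
The choice $\epsilon=\min(\epsilon_0,\|w\|/\|D^2w\|)$ gives (\ref{2.1}) with $G=2/\lambda'$, and the claim follows. By Lemma~\ref{lem:3.2}, $\lambda(0)=2$ if $\partial S=\emptyset$, and $\lambda(0)=1$ otherwise. This proves (\ref{2.3}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2.2}]
The errors in (\ref{4.4}) are now too large, so we use the field $U=(1+tB)V$. The symmetric part of $(1+tB)F$ is $(1+tB)e(1+tB)$. Since $B\in C^1$, this gives the pointwise relations
\begin{equation}
\label{4.5}
|\Def U+WB-e_T|\le Ch(|u|+|e|),\qquad\partial_tU+DW-2BV=2(1+tB)e_N.
\end{equation}

\noindent\textbf{The inequalities.} Put $P^2=\|W\|\|e\|/\delta$. By Theorem~\ref{th:2.1}, $R\le C(\|u\|+\|e\|)$ and $\|\nabla u\|\le C(P+R)$. Since $2/\delta=4\sqrt3/h$, we have to prove that
\begin{equation}
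\label{4.6}
\tfrac12\|\nabla u\|^2\le P^2+CR^2\quad\text{in case (i)},\qquad\tfrac12\|\nabla u\|^2\le2P^2+CR^2\quad\text{under (\ref{2.4})}.
\end{equation}
Both are clear if $P\le R$. Otherwise normalize $P=1>R$ and put $k=1/\|W\|$. Then
\[
\|\nabla u\|\le C,\qquad k^{-1}\le R,\qquad\delta k=\|e\|\le R,\qquad h\le CR^2.
\]
Define
\[
v=\av U,\qquad q=-\av{\psi U}+2B\av{\rho V},\qquad\sigma^2=\|\av{e_T}\|^2+\|en\|^2,\qquad s=\sigma+R^2.
\]
Then $\sigma\le\|e\|$ and $k^{-2}\le s\le2$. By (\ref{4.3}), $\|q\|\le C$, $\|v\|_{H^1}\le CR$ and $k\|\omega\|\le1+CR^2$. Averaging (\ref{4.5}) and using (\ref{4.3}), we get
\[
D\omega-q=O(\sigma),\qquad\Def v+\omega B=\av{e_T}+O(hR),\qquad\Def q=-\av{\psi e_T}+O(R).
\]
By (\ref{4.2}), $\delta^2\|\av{\psi e_T}\|^2\le\|e\|^2-\sigma^2$, so $k^{-1}\|\Def q\|\le(1-\sigma^2/\|e\|^2)^{1/2}+CR^2$. In view of (\ref{3.1}), the hypotheses (\ref{3.5}) hold, and
\begin{equation}
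\label{4.7}
T(\omega,q)\le2-\frac{\sigma^2}{\|e\|^2}+CR^2.
\end{equation}

We now compute $\|\nabla u\|^2$ up to $O(s)$. The diagonal blocks of $\nabla u$ are $O(R)$. The off-diagonal blocks are given by the vectors
\begin{equation}
\label{4.8}
m=(1+tB)^{-1}(DW-BV)\qquad\text{and}\qquad2e_N-m.
\end{equation}
As $V-v=O(h)$, we have $m=DW-Bv+O(h)$. Also $DW-D\omega=O(R)$ by (\ref{4.3}). With $\phi=\av W-\omega$ it follows that
\[
\tfrac12\|\nabla u\|^2=\|m\|^2+O(s)=\|q\|^2-2(D\omega,Bv)+2(q,D\phi)+O(s).
\]
Here $\|\phi\|\le Ch\sigma$ and $\|\phi\|_{H^1}\le CR$. Integrate by parts and apply the trace inequality $\|\cdot\|_\partial^2\le C\|\cdot\|\,\|\cdot\|_{H^1}$ to $q$ and $\phi$. This gives
\[
|(q,D\phi)|\le Ckh\sigma+C(kh\sigma R)^{1/2}\le C(R\sigma+R\sqrt\sigma)\le Cs.
\]
Since $(\omega,\Div(Bv))=O(R^2)$ and $\nu$ points inward, we arrive at
\[
\tfrac12\|\nabla u\|^2=\|q\|^2+2\int_{\partial S}\omega\,Bv\cdot\nu+O(s).
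\]
By Lemma~\ref{lem:3.4}, the right side is at most $\frac12T(\omega,q)+Cs$ in case (i), and at most $T(\omega,q)+Cs$ under (\ref{2.4}). Now (\ref{4.6}) follows from (\ref{4.7}), because $C\sigma\le\frac12\sigma^2/\|e\|^2+\frac12C^2\|e\|^2$.

\noindent\textbf{The Ansatz.} Suppose that $8\sqrt3$ is admissible. Fix $a\in C^\infty(\partial S)$, a Killing field $\xi$ and $\epsilon>0$. Let $k\to\infty$, and define $h$ by $\delta^2=\epsilon k^{-3}$. The $O$ and $o$ terms below may depend on $a,\xi,\epsilon$, but $C$ does not. With the collar and the cutoff $\chi_1$ from the proof of Lemma~\ref{lem:3.4}, and with $c$ from (\ref{3.14}), put
\[
w=\sqrt{2k}\,\chi_1a(y)f(kx),\qquad v=\sqrt{2/k}\,\chi_1a(y)g(kx)c+\sqrt k\,\xi.
\]
Then $\|w\|=O(1)$, $\|Dw\|=O(k)$, $\|v-\sqrt k\xi\|=O(1/k)$ and $\|v\|_{H^1}=O(\sqrt k)$. By (\ref{3.3}) and (\ref{3.14}),
\[
k^{-2}\|D^2w\|\to\|a\|_\partial,\qquad\|\Def v+wB\|\to\|\kappa_na\|_\partial.
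\]
In (\ref{3.2}) with $\alpha=w_x$ we have $z=0$ and $\zeta=k\sqrt{2k}\,a\,g(kx)$, up to exponentially small errors. Moreover $w_y=O(1)$, and the components of $D^2w$ other than $w_{xx}$ are $O(k)$. Integrating (\ref{3.2}) against $J$, we obtain
\begin{equation}
\label{4.9}
k^2\|w\|^2+k^{-2}\|D^2w\|^2-\|Dw\|^2=-k\int_{\partial S}\kappa_ga^2+O(1).
\end{equation}
Define $u$ by $W=w$ and $U=v+t(2Bv-Dw)$. Then $V-v=O(k^{-1/2})$ and $n\cdot en=0$. By (\ref{4.5}), $e_N=O(k^{-1/2})$ and
\[
\|e\|^2=\delta^2\|D^2w\|^2+\|\kappa_na\|_\partial^2+o(1)=\epsilon k\|a\|_\partial^2+o(k),\qquad\|u\|^2=k\|\xi\|^2+o(k).
\]
In (\ref{4.8}) we have $m=Dw-Bv+O(k^{-1/2})$. An integration by parts gives
\[
\tfrac12\|\nabla u\|^2\ge\|Dw\|^2-2(Dw,Bv)+o(k)=\|Dw\|^2+2\sqrt2\,k\int_{\partial S}aB\xi\cdot\nu+o(k).
\]
On the other hand, admissibility of $8\sqrt3$ implies
\[
\tfrac12\|\nabla u\|^2\le k^2\|w\|^2+(\delta k)^{-2}\|e\|^2+C\left(\|u\|^2+\|e\|^2\right),
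\]
where $(\delta k)^{-2}=k/\epsilon$. Combine these relations with (\ref{4.9}), divide by $k$ and let $k\to\infty$. The result is
\[
\int_{\partial S}\left(\kappa_ga^2+2\sqrt2\,aB\xi\cdot\nu\right)\le\epsilon^{-1}\|\kappa_na\|_\partial^2+C\epsilon\|a\|_\partial^2+C\|\xi\|^2.
\]
Minimizing over $\epsilon$ and rescaling $\xi$ gives (\ref{2.4}) for smooth $a$, and by density for all $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2.3}]
We use Lemma~\ref{lem:3.3} with $b=B$ and show that $\delta K(h)\to2/\lambda(B)$, which is (\ref{2.6}). The remaining assertions then follow from Lemma~\ref{lem:3.2}.

\noindent\textbf{The upper bound.} Let $\|u\|^2+\|e\|^2=1$. By Theorem~\ref{th:2.1}, $\|\nabla u\|\le Ch^{-1/2}$, so $R\le C$. Lemma~\ref{lem:4.1} and (\ref{3.1}) give $\|\gamma\|\le C$, $\|\theta\|+\|D\omega\|\le Ch^{-1/2}$ and $\|\theta\|_{H^1}\le C/h$. Take $w$ from Lemma~\ref{lem:3.1} with $r=h^{3/4}$, and let $v=\av V$. Uniformly in $u$,
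\begin{gather*}
\|w-W\|=o(1),\qquad\delta\|\nabla u\|^2=2\delta\|Dw\|^2+o(1),\\
\delta\|D^2w\|\le\delta\|\av{\psi e_T}\|+o(1),\qquad\|\Def v+wB\|=\|\av{e_T}\|+o(1).
\end{gather*}
By (\ref{4.2}), $\CE_\delta(w,v)+\|v\|^2\le1+o(1)$. Hence $\delta\|\nabla u\|^2\le2/\lambda(B)+o(1)$.

\noindent\textbf{The Ansatz.} Take pairs with $\CE_\delta(w,v)=1$, $\|v\|\to0$ and $\delta\|Dw\|^2\to1/\lambda(B)$, and put $u=v-tDw+wn$. By (\ref{4.1}) and (\ref{3.1}), $\|\nabla u\|=\sqrt2\|Dw\|+O(1)$ and $\|u\|^2+\|e\|^2=\CE_\delta(w,v)+o(1)$. Hence $\liminf\delta K(h)\ge2/\lambda(B)$.
\end{proof}

\begin{remark}[Variable thickness]
\label{rem:thickness}
Let $\Omega=\{x+tn(x):x\in S,\ -g_1(x)<t<g_2(x)\}$, where $h\le g_i\le c_1h$ and $|Dg_i|\le c_2$. The parts of $\Omega$ above the sets $Q_i$ in the proof of Lemma~\ref{lem:4.1} are again uniformly bi-Lipschitz to cubes, and a fixed fraction of each lies in $\Omega_h$. As in \cite{H4}, Korn's first inequality on these cells gives $\|\nabla u\|_{L^p(\Omega)}\le C(\|\nabla u\|_{L^p(\Omega_h)}+\|e(u)\|_{L^p(\Omega)})$. So (\ref{1.1}) holds in $L^p(\Omega)$, with some constant $A$, for every $S$ as in Theorem~\ref{th:2.1}.
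\end{remark}

\begin{remark}[The nonlinear estimate]
\label{rem:nonlinear}
For every smooth $S\subset\R^3$, every $1<p<\infty$ and all $A$ and $C$, inequality (\ref{1.1}) fails for small $h$ if $e(u)$ is replaced by $\dist(1+\nabla u,SO(3))$. To see this we fold a pleat into the shell. Let $x$ be the signed distance to a small geodesic circle inside $S$, and let $l=h^{1/p}$. Let $b(x)$ equal $-2$ on $[0,l]$, vanish outside $(-h,l+h)$, and be affine on the two remaining intervals. With a fixed cutoff $\chi$ of small support that equals $1$ near $0$, put
\[
u=\chi(x)\Big(\int_{-h}^xb\Big)Dx+t\,b(x)\,n.
\]
By (\ref{4.1}), $\nabla u$ is uniformly bounded. Outside two strips of width $h$ it is within $Cl$ of $b\,(Dx\otimes Dx+n\otimes n)$ with $b\in\{0,-2\}$, so that $1+\nabla u$ is within $Cl$ of a rotation. Thus
\[
\|u\|+\|\dist(1+\nabla u,SO(3))\|\le Cl,\qquad\|u\cdot n\|\le Chl^{1/p},\qquad\|\nabla u\|\ge l^{1/p}/C.
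\]
The right side of the inequality is $O(l^{1+1/p})$, while the left side is at least $l^{2/p}/C$.
\end{remark}

\end{document}
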